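\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{Tight co-degree condition for disjoint loose paths and cycles in $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czygrinow and Molla proved that minimum co-degree $n/4$ forces a loose Hamilton cycle in a 3-graph of large even order $n$. We show that, for every $k\ge3$ and large $n$, a $k$-graph on $n$ vertices with minimum co-degree at least $\sum_i\lceil m_i/2\rceil$ contains vertex-disjoint loose paths and cycles of any prescribed lengths $m_1,\dots,m_r$, provided that they have at most $n$ vertices in total and do not form a perfect matching. The bound is best possible for every choice of the lengths.
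\end{abstract}

\maketitle

\section{Introduction}
Fix $k\ge3$. A \emph{$k$-graph} $H$ consists of a finite vertex set $V$ and a family of $k$-subsets of $V$, called edges. For a $(k-1)$-set $S$ put $N(S):=\{v: S\cup\{v\}\in H\}$. The \emph{minimum co-degree} $\delta(H)$ is the least value of $|N(S)|$. The \emph{expansion} of a graph is the $k$-graph obtained by adding $k-2$ new vertices to each edge, different edges receiving disjoint sets. A \emph{loose path} of length $m\ge1$ and a \emph{loose cycle} of length $m\ge3$ are the expansions of the path and the cycle with $m$ edges. We call a vertex-disjoint union $F$ of loose paths and loose cycles a \emph{loose system}. If its components have lengths $m_1,\dots,m_r$, then the smallest size of a set meeting all edges of $F$ is
$$\tau(F)=\sum_{i=1}^r\left\lceil \frac{m_i}{2}\right\rceil .$$

K\"uhn and Osthus \cite{KO} found the asymptotic analogue of Dirac's theorem for loose Hamilton cycles in 3-graphs, and Czygrinow and Molla \cite{CM} made it exact.

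\begin{theorem}[\cite{CM}]\label{CM-thm}
If $n$ is even and sufficiently large, then every 3-graph $H$ on $n$ vertices with $\delta(H)\ge n/4$ has a loose Hamilton cycle.
\end{theorem}

Han and Zhao \cite{HZ} extended this to all $k$, and to Hamilton cycles whose consecutive edges share $\ell<k/2$ vertices. Their conjecture on larger overlaps was recently settled by Gan, Han and Xu and by Lu and Yuan (see \cite{LY}). We keep the overlap equal to one and allow many components. The threshold for covering $V$ by disjoint copies of one fixed loose cycle was found asymptotically by Mycroft \cite{My}, and exactly by Czygrinow \cite{Cz}, Gao and Han \cite{GH}, and Gao, Han and Zhao \cite{GHZ}. For cycles of arbitrary lengths, as in El-Zahar's conjecture for graphs \cite{EZ}, the best result we know of is due to Cheng, Rao, Wang and Zhao.

\begin{theorem}[\cite{CRWZ}]\label{CRWZ-thm}
Let $\eta>0$ and let $n$ be sufficiently large. Let $F$ be a 3-graph on $n$ vertices which is a disjoint union of loose cycles, $j$ of them of odd length. Then every 3-graph $H$ on $n$ vertices with $\delta(H)\ge (n+2j)/4+\eta n$ contains $F$.
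\end{theorem}

Our theorem removes the term $\eta n$. It also holds for every $k$, allows paths, and does not require $F$ to be spanning.

\begin{theorem}\label{main-thm}
For every $k\ge3$ there is $n_0$ such that the following holds for $n\ge n_0$. Let $F$ be a loose system with at most $n$ vertices which is not a matching with exactly $n$ vertices. Then every $k$-graph $H$ on $n$ vertices with $\delta(H)\ge\tau(F)$ contains $F$.
\end{theorem}

\begin{corollary}
Let $n\ge n_0$. A $k$-graph on $n$ vertices with minimum co-degree at least $\frac{n}{2(k-1)}+\frac j2$ contains every $n$-vertex disjoint union of loose cycles in which $j$ cycles have odd length.
\end{corollary}

The corollary includes Theorems~\ref{CM-thm} and~\ref{CRWZ-thm}, the case $\ell=1$ of \cite{HZ}, and the tiling results above for cycles of length at least three. When $F$ is a matching, Theorem~\ref{main-thm} is Han's theorem on near perfect matchings \cite{Han} for large $n$. When $k=3$ and $F$ consists of $t$ cycles of length three, it says that co-degree $2t$ suffices for all $t\le n/6$. This proves Conjectures 6.1 and 6.2 of Gao and Han \cite{GH}.

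The bound is tight for every $F$: the $k$-sets meeting a fixed set of $\tau(F)-1$ vertices form a $k$-graph with minimum co-degree $\tau(F)-1$ and no copy of $F$. Perfect matchings must be excluded, since their threshold, determined exactly by R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS09}, is close to $n/2$. Thus for large $n$ the threshold is now known for the expansion of every graph of maximum degree at most two.

The statement fails for maximum degree three. Let $D$ be the tree with two adjacent vertices of degree three and four leaves. The union of $k$ disjoint expansions of $D$ has a vertex cover of size $2k$. Let $H$ consist of the $k$-sets meeting a fixed $(3k-1)$-set $A$ in an odd number of vertices, so that $\delta(H)\ge 2k$. The only two vertices covering the expansion of $D$ lie in a common edge, so each copy in $H$ uses at least three vertices of $A$, and there are no $k$ disjoint copies. We do not know whether the assumption $n\ge n_0$ is needed in Theorem~\ref{main-thm}.

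As in \cite{CM}, the proof is a stability argument. Since $\tau:=\tau(F)$ can be anything between $1$ and $n/k$, we measure closeness to the extremal example on the scale of $\tau$.

\begin{defn}
Given $\tau$, a $k$-graph $H$ on $n$ vertices is \emph{$\beta$-extremal} if some set of $n-\tau$ vertices spans at most $\beta\tau n^{k-1}$ edges.
\end{defn}

Section~\ref{sec:non} treats $k$-graphs that are not $\beta$-extremal and Section~\ref{sec:ext} those that are. We may delete edges of $H$ as long as $\delta(H)\ge\tau$, so Theorem~\ref{main-thm} follows from Theorems~\ref{non-extremal} and~\ref{extremal}.

\subsection{Notation and terminology}
Throughout, $F$ is a non-empty loose system as in Theorem~\ref{main-thm}, $\nu\le n$ is its number of vertices, $\tau=\tau(F)$, and $H$ is a $k$-graph on an $n$-set $V$ with $\delta(H)\ge\tau$. We write $a\ll b$ if $a$ is chosen small enough in terms of $b$ and $k$. We take $n$ to be large and ignore the rounding of quantities that are linear in $n$. An edge $e$ of $F$ is \emph{broken} under an injection $\phi\colon V(F)\to V$ if $\phi(e)\notin H$. An \emph{isolated edge} is a path component of length one, and a \emph{triangle} is a cycle component of length three.

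List the edges of a component in order as $e_1,\dots,e_m$. We divide it into the \emph{long segments} $\{e_1,e_2\},\{e_3,e_4\},\dots$ and, if $m$ is odd, the \emph{short segment} $\{e_m\}$. The \emph{joints} of $F$ are the vertices lying in two segments, together with one chosen vertex of degree one at each end of every path component. Thus every segment has two joints, and a long segment has one in each edge. The other vertices are \emph{inner}. Every edge has an inner vertex of degree one. The \emph{centre} of a long segment is the common vertex of its edges, and the centre of a short segment is a chosen inner vertex. We use the following facts.
\begin{itemize}
\item[(F1)] There are $\tau$ segments, each edge contains exactly one centre, and $k\tau\le\nu\le 2k\tau$.
\item[(F2)] Short segments are pairwise disjoint. The number of short segments that are not isolated edges is at most the number of long segments. So either $F$ has at least $\tau/2$ isolated edges or it has at least $\tau/4$ long segments.
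\item[(F3)] $F$ is $k$-partite with the centres forming one class. Indeed, removing the centres from all edges leaves disjoint $(k-1)$-uniform paths with at most three edges.
\item[(F4)] Each segment meets at most two others. Call a family of segments \emph{separated} if no segment, in the family or not, meets two of its members. Any $j$ segments include a separated family of size at least $j/5$.
\end{itemize}
We also need the following case of a theorem of Frankl and F\"uredi.

\begin{theorem}[\cite{FF}]\label{FF}
A $k$-graph on $n$ vertices in which no two edges share exactly one vertex has $O(n^{k-2})$ edges.
\end{theorem}

\section{Non-extremal case}\label{sec:non}

\begin{theorem}\label{non-extremal}
Let $0<\beta<1$ and let $n$ be sufficiently large. If $H$ is edge-minimal subject to $\delta(H)\ge\tau$ and is not $\beta$-extremal, then $H$ contains $F$.
\end{theorem}

We assume these hypotheses for the whole section. The theorem is the combination of three lemmas, which deal with different ranges of $\tau$.

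\begin{lemma}\label{linear}
For every $c>0$, if $n$ is large and $\tau\ge cn$, then $H$ contains $F$.
\end{lemma}

\begin{lemma}\label{middle}
There are $c>0$ and $\tau_0$, depending only on $k$ and $\beta$, such that if $n$ is large and $\tau_0\le\tau\le cn$, then $H$ contains $F$.
\end{lemma}

\begin{lemma}\label{bounded}
For every $\tau_0$, if $n$ is large and $\tau\le\tau_0$, then $H$ contains $F$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{linear}.}
Choose $1/n\ll\eps\ll d\ll\theta\ll\eta\ll c,\beta$. We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS06}. Our absorbers repair broken edges by exchanging vertices, so the lengths of the components never change.

\begin{defn}
Let $U,U'$ be $(k-1)$-sets and let $w,w'$ be distinct vertices. Below $|Q|=|T|=k-2$.
\begin{itemize}
\item[(a)] A \emph{switch} is a loose path in $H$ with edges $Q\cup\{v,x\}$ and $T\cup\{v,z\}$, recorded as a $(2k-1)$-tuple. Its \emph{ends} are the first vertices of $Q$ and $T$. It \emph{serves} $(U,w)$ if $z\in N(U)$ and $T\cup\{x,w\}\in H$.
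\item[(b)] An edge $Q\cup\{z,u\}$ of $H$, recorded as a $k$-tuple, \emph{serves} $(U,w,w')$ if $z\in N(U)$ and $Q\cup\{w,w'\}\in H$.
\item[(c)] Such an edge \emph{serves} $(U,U')$ if $z\in N(U)$ and $u\in N(U')$.
\end{itemize}
\end{defn}
The absorber in (b) is the one used for near perfect matchings in \cite{RRS09,Han}.

\begin{claim}[Absorbing Lemma]\label{absorbing}
There is a family of at most $2\eta n$ disjoint switches such that every $(U,w)$ is served by at least $\eta^2n$ of them. There is also a family of at most $2\eta n$ disjoint edges such that every $(U,w,w')$ and every $(U,U')$ is served by at least $\eta^2n$ of them.
\end{claim}
\noindent{\bf Proof.}
Let $r=2k-1$ for switches and $r=k$ for edges. Every demand is served by at least $(cn/2)^r$ tuples, because the vertices can be chosen in an order in which each is either arbitrary or required to lie in the neighbourhood of one known $(k-1)$-set. For (a), choose $z\in N(U)$, then $T$, then $v\in N(T\cup\{z\})$ and $x\in N(T\cup\{w\})$, and then $Q$, whose last vertex completes $Q\cup\{v,x\}$ to an edge. For (b), choose $Q$ completing $\{w,w'\}$ to an edge, then $z\in N(U)$, and then $u\in N(Q\cup\{z\})$. For (c), choose $z$, $u$ and $Q$ in this order.

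Select each $r$-tuple independently with probability $\eta n^{1-r}$. By Chernoff's bound, with probability $1-o(1)$ at most $2\eta n$ tuples are selected and every demand is served by at least $(c/2)^r\eta n/2$ of them. By Markov's inequality, with probability at least $1/2$ at most $2r^2\eta^2n$ pairs of selected tuples intersect. Discard the tuples in these pairs and the tuples that serve nothing. As $\eta\ll c$, the remaining family is as required. \qed

\medskip
We first embed a small part $F_0$ of $F$. If $F$ has at least $\tau/2$ isolated edges, let $\mathcal A$ be the family of edges from Claim~\ref{absorbing}, let $F_0$ consist of $|\mathcal A|$ isolated edges, and map them onto $\mathcal A$.

Otherwise let $\mathcal A$ be the family of switches. List the segments component by component, in their natural order and with the isolated edges last. Let $F_0$ be the union of the shortest initial part containing $3|\mathcal A|$ long segments; it exists by (F2). It has at most $6|\mathcal A|$ segments, among them $|\mathcal A|$ disjoint long ones. Map the latter onto the switches, sending joints to ends. To extend this to an embedding of $F_0$, set aside an inner vertex of degree one in each other edge, map the remaining vertices arbitrarily, and then complete these edges one at a time using $\delta(H)\ge cn$.

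In both cases $|V(F_0)|\le 24k\eta n$. Let $F_1:=F-V(F_0)$ and let $H_1$ be obtained from $H$ by deleting the image of $F_0$. At most two edges of $F$ belong to neither $F_0$ nor $F_1$.

\begin{claim}\label{almost}
There is an injection $V(F_1)\to V(H_1)$ with at most $5\theta n$ broken edges.
\end{claim}
\noindent{\bf Proof.}
We combine weak regularity with a fractional tiling, in the spirit of \cite{BHS,GHZ}. Let $n_1$ and $\nu_1\le n_1$ be the orders of $H_1$ and $F_1$, and let $\tau_1$ be the number of centres in $F_1$. Put $\sigma:=\tau_1/\nu_1\ge c/2$, $\xi:=24k\eta$ and $b:=\beta c/4$. Then $\delta(H_1)\ge\tau_1-\xi n$. Moreover, any $n_1-\tau_1-bn$ vertices span at least $2bn^k$ edges. Otherwise, adding at most $2bn$ vertices would give a set of at least $n-\tau$ vertices spanning at most $4bn^k\le\beta\tau n^{k-1}$ edges.

By the weak regularity lemma \cite{Chung}, $V(H_1)$ has a partition into a set $V_0$ of size at most $\eps n$ and clusters $V_1,\dots,V_t$ of a common size $m$, where $t\ge1/\eps$ is bounded in terms of $\eps$ and $k$, such that all but $\eps t^k$ of the $k$-sets of clusters are $\eps$-regular. This means that passing to subsets of size at least $\eps m$ changes the density of crossing edges by at most $\eps$. Let $\mathcal R$ be the $k$-graph on $[t]$ formed by the $\eps$-regular $k$-sets of density at least $d$. All but $2dn^k$ edges of $H_1$ cross the clusters of an edge of $\mathcal R$.

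Consider weights $f(e,i)\ge0$, for $i\in e\in\mathcal R$, subject to
\begin{equation}\label{load}
\sum_{e\ni j}\Big(\sigma f(e,j)+\frac{1-\sigma}{k-1}\sum_{i\in e\setminus\{j\}}f(e,i)\Big)\le m\qquad\text{for all }j\in[t].
\end{equation}
We show that $\sum f(e,i)=\nu_1-2\theta n$ can be attained. By linear programming duality it suffices to show that $m\sum_jw_j\ge\nu_1-2\theta n$ whenever $w_1,\dots,w_t\ge0$ satisfy
\begin{equation}\label{dual}
\sigma w_i+\frac{1-\sigma}{k-1}\sum_{j\in e\setminus\{i\}}w_j\ge1\qquad\text{for all }i\in e\in\mathcal R.
\end{equation}
Give the vertices of $V_j$ weight $w_j$ and those of $V_0$ weight $1$, and order $V(H_1)$ by increasing weight. Let $y$ be the weight in position $\theta n$ and $x$ the weight in position $n_1-\tau_1+2\xi n$.

Each $(k-1)$-set among the first $\theta n$ vertices has at least $\xi n$ neighbours among the first $n_1-\tau_1+2\xi n$. This gives at least $\binom{\theta n}{k-1}\xi n/k>2dn^k$ edges, so \eqref{dual} yields $\sigma x+(1-\sigma)y\ge1$. The first $n_1-\tau_1-bn$ vertices also span more than $2dn^k$ edges. By \eqref{dual} one of these vertices has weight at least $1$, and hence so do all later ones. With $u:=\max\{0,1-y\}\le1$ we obtain $x\ge1+u(1-\sigma)/\sigma$. The total weight is therefore at least
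$$n_1+(\tau_1-2\xi n)\frac{1-\sigma}{\sigma}u-(n_1-\tau_1-bn)u-\theta n\ \ge\ n_1+u(\nu_1-n_1)-\theta n\ \ge\ \nu_1-\theta n,$$
where we used $\tau_1(1-\sigma)/\sigma=\nu_1-\tau_1$ and $2\xi/\sigma\le b$. Since $|V_0|\le\theta n$, the required $f$ exists.

Delete at most $\theta n$ edges of $F_1$ so that each remaining component, called a \emph{piece}, has at most $K=K(\theta,k)$ vertices. Independently, assign each piece to the pair $(e,i)$ with probability $(1-\theta)f(e,i)/\nu_1$, and leave it unassigned with the remaining probability. If a piece is assigned to $(e,i)$, allocate its centres to $V_i$, and allocate its other $k-1$ classes from (F3) to the other clusters of $e$ by a uniformly random bijection. By \eqref{load}, the expected number of vertices allocated to any cluster is at most $(1-\theta)m$. The expected number of vertices in unassigned pieces is at most $3\theta n$. These variables have variance at most $Kn$, so in some outcome they are at most $(1-\theta/2)m$ and $4\theta n$, respectively.

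Embed the assigned pieces one by one according to the allocation. Each cluster always has at least $\eps m$ unused vertices, so the unused parts of the clusters of an edge of $\mathcal R$ have density at least $d/2$. By Erd\H os's theorem \cite{Er} they contain a complete $k$-partite $k$-graph with classes of size $K$, and hence the next piece. Finally map the unassigned pieces, which have at most $4\theta n$ edges, arbitrarily to unused vertices. \qed

\medskip
We now have an injection $\phi\colon V(F)\to V$ with at most $6\theta n<\eta^2n/2$ broken edges, none of them in $F_0$. We repair them one at a time, using a new member of $\mathcal A$ each time. For a broken edge $e$, let $w$ be the image of an inner vertex of degree one in $e$, and let $U:=\phi(e)\setminus\{w\}$.

\smallskip
\noindent{\bf Case 1: $\mathcal A$ consists of switches.}
Take a switch serving $(U,w)$. Move its segment to the path with edges $Q\cup\{v,x\}$ and $T\cup\{x,w\}$, which has the same ends, and map $e$ to $U\cup\{z\}$. This repairs $e$ and affects no other edge.

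\smallskip
\noindent{\bf Case 2: $\mathcal A$ consists of edges and $\nu<n$.}
Let $w'$ be a vertex outside the image of $\phi$, and take an edge $Q\cup\{z,u\}$ serving $(U,w,w')$. Move its isolated edge to $Q\cup\{w,w'\}$ and map $e$ to $U\cup\{z\}$. Again $e$ is repaired and no other edge is affected.

\smallskip
\noindent{\bf Case 3: $\mathcal A$ consists of edges and $\nu=n$.}
Since $F$ is not a matching, it has a component with at least two edges. Let $f_1,f_2,f_3$ be consecutive edges of it, omitting $f_3$ if there are only two. Remove the edges $f_1,f_3$ and one vertex of degree one of $f_1$. There is now a spare vertex, so all other edges can be repaired as in Case 2. Map the removed vertex to the one uncovered vertex of $H$. Put $U:=\phi(f_1\setminus f_2)$ and $U':=\phi(f_3\setminus f_2)$, with $U'$ arbitrary if $f_3$ was omitted, and take an unused edge $Q\cup\{z,u\}$ serving $(U,U')$. Exchange the images of its isolated edge and of $f_2$, sending $f_1\cap f_2$ to $z$ and $f_3\cap f_2$ to $u$. As $f_2$ meets no edges other than $f_1$ and $f_3$, this gives an embedding of $F$. \qed

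\bigskip
For the other two lemmas we fix a \emph{list} $L(S)\subseteq N(S)$ of size $\tau$ for every $(k-1)$-set $S$. Lists of this kind were used for Tur\'an problems on expansions in \cite{KMV}. By minimality, every edge of $H$ has the form $S\cup\{v\}$ with $v\in L(S)$. Proportions and averages below refer to $\binom V{k-1}$. Let $p(v)$ be the proportion of sets $S$ with $v\in L(S)$, so that $\sum_vp(v)=\tau$.

\medskip
\noindent{\bf Proof of Lemma~\ref{middle}.}
Choose $c\ll\alpha\ll\eps\ll\beta$ and $1/\tau_0\ll\eps$. Note that $\nu\le2kcn$. Let $R:=\{v:p(v)\le\alpha^3\}$. Then $|V\setminus R|\le\tau/\alpha^3\le\alpha n$. For $x\in V$ let $A(x)$ be the set of vertices that belong to $L(S)$ for at least $\alpha\binom{n-1}{k-2}$ sets $S\ni x$. Call $S$ \emph{poor} if $|L(S)\setminus A(x)|\ge\eps\tau$ for some $x\in S$.

\smallskip
\noindent{\bf Case 1: the proportion of poor sets is at least $\eps$.}
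Let $\mathcal Z:=\binom V{k-2}$. Form a bipartite graph between $R$ and $\mathcal Z$ by joining $x$ to $Z$ if $x\notin Z$ and $|L(Z\cup\{x\})\setminus A(x)|\ge\eps\tau$. It has at least $(\eps/k-\alpha)n|\mathcal Z|\ge\eps^2n|\mathcal Z|$ edges. Two vertices of $R$ are \emph{linked} if they have at least $\eps^6|\mathcal Z|$ common neighbours.

We apply dependent random choice \cite{FS}. Let $X$ be the neighbourhood of a random $Z\in\mathcal Z$, and let $g$ count the ordered pairs of distinct unlinked vertices in $X$. Then $\mathbb E(|X|^2-g/\eps)\ge(\eps^4-\eps^5)n^2$, so we can fix $X$ with $|X|\ge\eps^2n/2$ and $g\le\eps|X|^2$. Delete the at most $10\eps|X|$ vertices that are unlinked to more than $|X|/10$ others, and call the remaining set $W$. For any two vertices of $W$, at least $\eps^2n/4$ vertices of $W$ are linked to both. Below, $Y$ denotes the current set of used vertices, so $|Y|\le\nu$.

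First we embed the short segments that are not isolated edges; there are at most $\tau/2$ of them. Each goes to an edge $S\cup\{a\}$ with $S\subseteq W$ and $a\in L(S)$, its joints being sent to a linked pair in $S$. At each step the proportion of sets that lie in $W\setminus Y$ and contain a linked pair is at least $\eps^{3k}$. The average of $|L(S)\cap Y\cap R|$ is at most $\alpha^3\nu\le2k\alpha^3\tau$, so one of these sets has $|L(S)\cap Y\cap R|<\tau/2$. Since also $|Y\setminus R|<\tau/2$, its list contains an unused vertex $a$.

Next we map the remaining joints of long segments greedily into $W$, so that the two joints of every long segment are linked. This is possible because each joint has at most two partners, and a long segment with both joints already placed shares them with one short segment.

Now consider a long segment whose joints are mapped to $x$ and $y$. By the definition of $A(x)$,
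$$\sum_{Z\not\ni x}\big|\big(L(Z\cup\{x\})\setminus A(x)\big)\cap Y\big|\le\nu\alpha|\mathcal Z|\le2k\alpha\tau|\mathcal Z|.$$
So all but $(4k\alpha/\eps)|\mathcal Z|$ neighbours $Z$ of $x$ satisfy $|L(Z\cup\{x\})\setminus Y|\ge\eps\tau/2\ge2k$, and likewise for $y$. Hence at least $\eps^6|\mathcal Z|/2$ sets $Z$ avoid $Y$ and have this property for both $x$ and $y$. Among them are $Z,Z'$ with $|Z\cap Z'|=1$. For $k=3$ take $Z=Z'$. For $k\ge4$, some vertex lies in $\Omega(n^{k-3})$ of the sets, and only $O(n^{k-4})$ of these meet a given one in a further vertex. Choose distinct $a\in L(Z\cup\{x\})$ and $a'\in L(Z'\cup\{y\})$ outside $Y\cup Z\cup Z'$, and embed the segment on $Z\cup\{x,a\}$ and $Z'\cup\{y,a'\}$. In the same way, each isolated edge is embedded on a set $Z\cup\{x,a\}$, starting from any unused $x\in W$.

\smallskip
\noindent{\bf Case 2: the proportion of poor sets is less than $\eps$.}
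Put $A(S):=\bigcap_{x\in S}A(x)$ and $M(S):=(L(S)\cap A(S))\setminus R$. By double counting, a vertex $a$ lies in $A(x)$ for at most $p(a)n/\alpha$ vertices $x$. So for $a\in R$ the proportion of sets $S$ with $a\in A(S)$ is at most $(p(a)/\alpha)^2\le\alpha p(a)$. Thus the average of $|A(S)\cap R|$ is at most $\alpha\tau$. Call $S$ \emph{rich} if $S\subseteq R$ and $|M(S)|\ge(1-k\eps)\tau$. By Markov's inequality, the proportion of sets that are not rich is at most $\eps+k\alpha+\alpha/\eps\le2\eps$.

Define a graph $\Gamma$ on $V$ by joining $x$ and $y$ if at least half of the $(k-1)$-sets containing both are rich. At most $4\eps\binom n2$ pairs are non-adjacent. Let $W$ be the set of vertices with at most $n/10$ non-neighbours. Then $|V\setminus W|\le40\eps n$, and any two vertices of $W$ have at least $n/2$ common neighbours in $W$. Call $S$ \emph{excellent} if it is rich and is a clique of $\Gamma[W]$. All but an $O(\eps)$ proportion of the sets are excellent.

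For any set $S$, the complement of $L(S)$ spans more than $\beta\tau n^{k-1}$ edges, as $H$ is not $\beta$-extremal. Therefore the average of $|L(S')\setminus L(S)|$ over $S'$ exceeds $\beta\tau$, and at least a $\beta/2$ proportion of the sets $S'$ have $|L(S')\setminus L(S)|\ge\beta\tau/2$. Let $h:=\lfloor k\eps\tau\rfloor+1$. We can thus greedily choose pairwise disjoint excellent sets $S_1,S_1',\dots,S_h,S_h'$ such that
\begin{equation}\label{union}
|M(S_i)\cup M(S_i')|\ge(1+\beta/2-2k\eps)\tau\ge\tau\qquad\text{for all }i\in[h].
\end{equation}

Using (F4), assign these $2h$ sets to the members of a separated family of segments. Write $S_J$ for the set assigned to $J$, and map the joints of $J$ to two of its vertices. Map the remaining joints greedily to new vertices of $W$, so that the joints of every segment are adjacent in $\Gamma$. For every other segment $J$, choose a rich set $S_J$ consisting of the images of its joints and $k-3$ new vertices.

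The sets $M(S_J)$ satisfy Hall's condition. For a family of at most $(1-k\eps)\tau$ segments, one of its sets is already large enough. A larger family omits fewer than $h$ segments, so \eqref{union} applies for some $i$. Hence there are distinct vertices $a_J\in M(S_J)$. They lie outside $R$, and so outside all the sets $S_J$.

Map the centre of each segment $J$ to $a_J$, and embed each short segment on $S_J\cup\{a_J\}$. If $J$ is long and $x$ is the image of one of its joints, then $a_J\in A(x)$. So $x$ and $a_J$ lie in at least $\alpha\binom{n-1}{k-2}>\nu n^{k-3}$ edges, and one of these contains no other used vertex. The long segments can therefore be completed greedily. \qed

\bigskip
\noindent{\bf Proof of Lemma~\ref{bounded}.}
Choose $1/n\ll\rho\ll1/\tau_0$, and call $v$ \emph{light} if $p(v)\le\rho$.

\smallskip
\noindent{\bf Case 1: at least a $\rho$ proportion of the lists contain at most one light vertex.}
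At most $\tau/\rho$ vertices are not light. So there are a set $A$ of $\tau-1$ vertices and a family $\mathcal D$ of $\Omega(n^{k-1})$ sets $S$ with $A\subseteq L(S)$. After repeatedly deleting the sets through a vertex of small degree, we may assume that every vertex of $W:=\bigcup\mathcal D$ lies in $\Omega(n^{k-2})$ members of $\mathcal D$. Each of these lists has a vertex outside $A$, so $\Omega(n^{k-1})$ edges avoid $A$ and contain a member of $\mathcal D$.

If $F$ has a short segment, embed one on such an edge. If not, use Theorem~\ref{FF} to embed a long segment on two such edges. In both cases the joints can be placed in $W$. Map the centres of the other $\tau-1$ segments onto $A$. Embed the remaining short segments using new disjoint members of $\mathcal D$, and map the remaining joints to new vertices of $W$. Any $a\in A$ and $x\in W$ lie in $\Omega(n^{k-2})$ edges, so the long segments can be completed greedily.

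\smallskip
\noindent{\bf Case 2: all but a $\rho$ proportion of the lists contain at least two light vertices.}
Set aside a vertex of degree one in each edge $e$ of $F$. Map the other vertices to $V$ independently and uniformly at random, and let $S_e$ be the image of the $k-1$ mapped vertices of $e$. Put $L(S_e):=\emptyset$ if $|S_e|<k-1$. With probability $1-o(1)$ the map is injective and its image avoids every $L(S_e)$.

A given $L(S_e)$ has fewer than two light vertices with probability at most $\rho+o(1)$. The lists of two disjoint edges share a light vertex with probability at most $\sum_{v\text{ light}}p(v)^2\le\rho\tau$. Now consider a triangle and a vertex $v$. For an edge $e$ of the triangle, let $g(x,y)$ be the probability that $v\in L(S_e)$, given that the vertices of degree two in $e$ are mapped to $x$ and $y$. By the Cauchy--Schwarz inequality, $v$ lies in all three lists with probability
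$$\mathbb E\,g(x,y)g(y,z)g(z,x)\le(\mathbb E\,g^2)^{3/2}\le p(v)^{3/2}.$$
So the three lists share a light vertex with probability at most $\sqrt\rho\,\tau$.

The system $F$ has at most $2\tau_0$ edges, and any three pairwise intersecting edges form a triangle. Hence there is an injective outcome in which the lists $L(S_e)$ avoid the image, each contains at least two light vertices, and each light vertex lies in at most two of them. By Hall's theorem the lists have distinct representatives, and these complete the embedding. \qed

\section{Extremal case}\label{sec:ext}

\begin{theorem}\label{extremal}
There is $\beta>0$, depending only on $k$, such that if $n$ is large and $H$ is $\beta$-extremal, then $H$ contains $F$.
\end{theorem}

The plan follows \cite{CM,HZ}. We identify a set $A'$ of about $\tau$ vertices of large degree, which are to receive the centres. A few segments are embedded in advance, to cover the atypical vertices of $A'$ and to correct the difference between $|A'|$ and $\tau$. The rest of $F$ is then embedded in an almost complete structure.

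The last step is the following lemma. Its proof is the method of Lu and Sz\'ekely \cite{LS} for random injections, based on the lopsided local lemma \cite{ES}. We use that lemma in this form. Suppose that a graph is given on a finite family of events. Suppose that for each event $\mathcal E$, the probabilities of $\mathcal E$ and its neighbours sum to at most $1/4$, and conditioning on the failure of any family of other non-neighbours does not increase the probability of $\mathcal E$. Then with positive probability no event holds.

\begin{lemma}\label{completion}
There is $\gamma=\gamma(k)>0$ such that the following holds. Let $A^*,B^*,P\subseteq V$ be disjoint, with $a:=|A^*|\ge1$, $b:=|B^*|\ge\max\{a,2k\}$ and $|P|\le\gamma a$. Call a non-edge of $H$ \emph{missing} if it has one vertex in $A^*$ and $k-1$ in $B^*\cup P$. Suppose that each vertex of $A^*$ is in at most $\gamma b^{k-1}$ missing sets, and each vertex of $B^*\cup P$ is in at most $\gamma ab^{k-2}$.

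Let $F^*$ be a $k$-graph of maximum degree at most two on a disjoint union $X\cup Y\cup P$, with $|X|\le a$ and $|Y|\le b$, in which every edge has exactly one vertex in $X$ and at most one in $P$. Then $F^*$ has an embedding in $H$ that fixes $P$ pointwise and maps $X$ into $A^*$ and $Y$ into $B^*$.
\end{lemma}
\noindent{\bf Proof.}
Choose injections $X\to A^*$ and $Y\to B^*$ independently and uniformly at random. For every edge $e$, and every assignment of images to $e\setminus P$ that makes the image of $e$ missing, consider the event that this assignment occurs. Its probability is $O(a^{-1}b^{1-k})$ if $e\cap P=\emptyset$, and $O(a^{-1}b^{2-k})$ otherwise. Two events are adjacent if their assignments share a vertex of $X\cup Y$ or an image.

There are at most $\gamma ab^{k-1}$ missing sets, so the events of one edge have total probability $O(\gamma)$. The same therefore holds for the events involving a given vertex of $X\cup Y$. Now fix an image $v$. There are at most $2a$ edges avoiding $P$, and $v$ lies in at most $\gamma b^{k-1}$ missing sets, so the events of these edges that involve $v$ have total probability $O(\gamma)$. At most $2\gamma a$ edges meet $P$, and each has $v$ in its image with probability at most $k/a$, which contributes another $O(\gamma)$. So for small $\gamma$ the probabilities of an event and its neighbours sum to at most $1/4$.

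Let $\mathcal E$ be an event belonging to $e$, and let $\Omega$ be the event that a given family of non-neighbours of $\mathcal E$ all fail. Let $\mathcal E'$ be any possible assignment of images to $e\setminus P$. Take a permutation of $A^*\cup B^*$ that preserves both sets, carries the assignment $\mathcal E$ to $\mathcal E'$, and fixes every vertex that is an image in neither. Composition with it maps $\mathcal E\cap\Omega$ injectively into $\mathcal E'\cap\Omega$, because any vertex outside $e$ whose image changes is sent to one of the images in $\mathcal E$. Summing over the equally likely assignments $\mathcal E'$ gives $\Pr(\mathcal E\cap\Omega)\le\Pr(\mathcal E)\Pr(\Omega)$. The local lemma completes the proof. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{extremal}.}
Choose $1/n\ll\beta\ll\omega\ll\rho\ll\lambda\ll\gamma$, with $\gamma$ from Lemma~\ref{completion}. Let $B$ be a set of $n-\tau\ge2n/3$ vertices spanning at most $\beta\tau n^{k-1}$ edges, and put $A:=V\setminus B$. As $\delta(H)\ge|A|$, every $(k-1)$-set $S$ satisfies
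\begin{equation}\label{swap}
|A\setminus N(S)|\le|N(S)\cap B|.
\end{equation}
Let $M$ be the family of non-edges with exactly one vertex in $A$. Summing \eqref{swap} over $S\subseteq B$ gives $|M|\le k\beta\tau n^{k-1}$.

For $v\in V$, let $d(v)$ be the number of edges consisting of $v$ and $k-1$ other vertices from $B$. Let $\mu(v)$ be the number of non-edges consisting of $v$, another vertex from $A$, and $k-2$ other vertices from $B$. Summing \eqref{swap} over the sets $S=Z\cup\{v\}$ with $Z\subseteq B\setminus\{v\}$ gives $\mu(v)\le(k-1)d(v)$. Define
\begin{align*}
A'&:=\{v\in V:d(v)\ge\rho n^{k-1}\},\\
A_0&:=\{a\in A: a\text{ is in at most }\rho n^{k-1}\text{ members of }M\},\\
B'&:=\{v\in V\setminus A':\mu(v)\le\lambda\tau n^{k-2}\}.
\end{align*}
Note that $A_0\subseteq A'$. Put $E:=A'\setminus A_0$, $q:=\max\{0,\tau-|A'|\}$ and $s:=\max\{0,|A'|-\tau\}$.

\begin{claim}\label{sizes}
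\begin{itemize}
\item[(i)] Each of $|A\setminus A_0|$, $|E|$, $q$, $s$ is at most $\omega\tau$, and $|B\setminus B'|\le\omega n$.
\item[(ii)] If $\nu>n/2$, then $V=A'\cup B'$.
\item[(iii)] Among the non-edges with one vertex in $A_0$ and $k-1$ in $B'$, each vertex of $A_0$ is in at most $2\rho n^{k-1}$ and each vertex of $B'$ is in at most $2\lambda\tau n^{k-2}$.
\end{itemize}
\end{claim}
\noindent{\bf Proof.}
The bounds on $|M|$ and on the number of edges in $B$ show that $|A\setminus A_0|$ and $|A'\cap B|$ are at most $k\beta\tau/\rho$. Since $\sum_{v\in B}\mu(v)=(k-1)|M|$, at most $k^2\beta n/\lambda$ vertices of $B$ have $\mu(v)>\lambda\tau n^{k-2}$. This gives (i). If $\nu>n/2$, then $\tau>n/(4k)$, so every $v\notin A'$ has $\mu(v)\le k\rho n^{k-1}\le\lambda\tau n^{k-2}$. This gives (ii). Part (iii) follows from the definitions, because $B'\setminus B\subseteq A\setminus A_0$ has at most $\omega\tau$ vertices. \qed

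\medskip
By (F4) we can choose a separated family $\mathcal P$ of $q+|E|\le2\omega\tau$ segments, none of which is the long segment of a triangle. If $F$ has at least $\tau/2$ isolated edges, we choose $\mathcal P$ among them.

\begin{claim}\label{special}
The segments of $\mathcal P$ can be embedded disjointly, with their joints in $B'$, so that $q$ of them avoid $A'$ and each of the others has its centre in $E$ and its remaining vertices in $B'$.
\end{claim}
\noindent{\bf Proof.}
Suppose that $q>0$. Let $G$ consist of the edges that avoid $A'$ and have at least $k-1$ vertices in $B\cap B'$. Every $(k-1)$-set has at least $q$ neighbours outside $A'$, so $G$ has at least $\frac qk\binom{n/2}{k-1}$ edges. A vertex $v\notin A'$ lies in at most $d(v)+|A\setminus A'|n^{k-2}\le2\rho n^{k-1}$ of them. So after any $2kq$ vertices are deleted, $G$ still has at least $\rho n^{k-1}$ edges. By Theorem~\ref{FF} two of these share exactly one vertex, and each of the two has a vertex in $B'$ other than the shared one. We can therefore embed $q$ segments, long or short, one after another.

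Now let $v\in E$. Only $O(\omega n)$ vertices are already used or lie in $B\setminus B'$, and they meet $O(\omega n^{k-1})$ of the at least $\rho n^{k-1}$ edges counted by $d(v)$. So the one or two edges of a segment with centre $v$ can be chosen greedily. \qed

\medskip
After Claim~\ref{special} has been applied, the unused vertices of $A'$ are exactly those of $A_0$, and $\tau-q-|E|=|A_0|-s$ segments remain. From now on $A^*$ and $B^*$ denote the unused parts of $A_0$ and $B'$, and $X$ is the set of centres of the segments not yet embedded. The \emph{surplus} is $|A^*|-|X|$; at present it equals $s$. To \emph{split} a remaining long segment is to replace its centre in $X$ by two inner vertices of degree one, one from each of its edges. This lowers the surplus by one, and every remaining edge still has exactly one vertex in $X$.

If $\nu\le n/2$, we leave the surplus as it is. If $\nu>n/2$, then every unused vertex lies in $A^*\cup B^*$ by Claim~\ref{sizes}(ii), and we reduce the surplus as follows.

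\smallskip
\noindent{\bf Case 1: $F$ has fewer than $\tau/2$ isolated edges.}
By (F2), at least $\tau/4-2\omega\tau\ge s$ long segments remain. We split $s$ of them, and the surplus becomes $0$.

\smallskip
\noindent{\bf Case 2: $F$ has at least $\tau/2$ isolated edges.}
While the surplus is at least two, take a $(k-1)$-set with two vertices in $A^*$ and $k-3$ in $B^*$. Only $O(\omega\tau)$ vertices are used, so this set has an unused neighbour. Embed an isolated edge on the resulting edge of $H$. It has two or three vertices in $A^*$, so the surplus drops by one or two. After at most $s$ steps the surplus is $0$ or $1$. If it is $1$ and $F$ has a long segment, we split that segment, which is not in $\mathcal P$. If $F$ has no long segment, then it is a matching, and so $\nu<n$.

\smallskip
Let $F^*$ consist of the edges not yet embedded. Let $P$ be the set of its vertices that are already placed, identified with their images in $B'$, and let $Y:=V(F^*)\setminus(X\cup P)$. We check the hypotheses of Lemma~\ref{completion}.

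Only $O(\omega\tau)$ vertices are used, so $\tau/2\le|A^*|\le\tau$, $|B^*|\ge n/2$ and $|P|\le\gamma|A^*|$. The bounds on missing sets now follow from Claim~\ref{sizes}(iii). No edge of $F^*$ has two vertices in $P$. Such an edge would be a short segment that either meets two members of $\mathcal P$ or forms a triangle with one of them, and both were excluded. The surplus is non-negative, so $|X|\le|A^*|$. Finally, if $\nu\le n/2$, then $|Y|\le\nu\le|B^*|$. If $\nu>n/2$, then the surplus is at most $n-\nu$, and $|A^*|+|B^*|-|X|-|Y|=n-\nu$, so again $|Y|\le|B^*|$. Lemma~\ref{completion} therefore extends our partial embedding to all of $F$. \qed

\begin{thebibliography}{99}
\bibitem{BHS} E. Bu\ss, H. H\`an and M. Schacht, \emph{Minimum vertex degree conditions for loose Hamilton cycles in 3-uniform hypergraphs}, J. Combin. Theory Ser. B \textbf{103} (2013).
\bibitem{CRWZ} Y. Cheng, M. Rao, G. Wang and Y. Zhao, \emph{An El-Zahar type theorem in 3-graphs under codegree condition}, arXiv:2409.20535.
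\bibitem{Chung} F. R. K. Chung, \emph{Regularity lemmas for hypergraphs and quasi-randomness}, Random Structures Algorithms \textbf{2} (1991).
\bibitem{Cz} A. Czygrinow, \emph{Tight co-degree condition for packing of loose cycles in 3-graphs}, J. Graph Theory \textbf{83} (2016).
\bibitem{CM} A. Czygrinow and T. Molla, \emph{Tight codegree condition for the existence of loose Hamilton cycles in 3-graphs}, SIAM J. Discrete Math. \textbf{28} (2014); arXiv:1308.0721.
\bibitem{EZ} M. H. El-Zahar, \emph{On circuits in graphs}, Discrete Math. \textbf{50} (1984).
\bibitem{Er} P. Erd\H os, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964).
\bibitem{ES} P. Erd\H os and J. Spencer, \emph{Lopsided Lov\'asz local lemma and Latin transversals}, Discrete Appl. Math. \textbf{30} (1991).
\bibitem{FS} J. Fox and B. Sudakov, \emph{Dependent random choice}, Random Structures Algorithms \textbf{38} (2011).
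\bibitem{FF} P. Frankl and Z. F\"uredi, \emph{Forbidding just one intersection}, J. Combin. Theory Ser. A \textbf{39} (1985).
\bibitem{GH} W. Gao and J. Han, \emph{Minimum codegree threshold for $C_6^3$-factors in 3-uniform hypergraphs}, Combin. Probab. Comput. \textbf{26} (2017); arXiv:1508.05152.
\bibitem{GHZ} W. Gao, J. Han and Y. Zhao, \emph{Codegree conditions for tiling complete $k$-partite $k$-graphs and loose cycles}, Combin. Probab. Comput. \textbf{28} (2019); arXiv:1612.07247.
\bibitem{Han} J. Han, \emph{Near perfect matchings in $k$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{24} (2015).
\bibitem{HZ} J. Han and Y. Zhao, \emph{Minimum codegree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs}, J. Combin. Theory Ser. A \textbf{132} (2015).
\bibitem{KMV} A. Kostochka, D. Mubayi and J. Verstra\"ete, \emph{Tur\'an problems and shadows I: paths and cycles}, J. Combin. Theory Ser. A \textbf{129} (2015).
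\bibitem{KO} D. K\"uhn and D. Osthus, \emph{Loose Hamilton cycles in 3-uniform hypergraphs of high minimum degree}, J. Combin. Theory Ser. B \textbf{96} (2006).
\bibitem{LY} H. Lu and F. Yuan, \emph{On the codegree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs}, arXiv:2607.09245.
\bibitem{LS} L. Lu and L. Sz\'ekely, \emph{Using Lov\'asz local lemma in the space of random injections}, Electron. J. Combin. \textbf{14} (2007).
\bibitem{My} R. Mycroft, \emph{Packing $k$-partite $k$-uniform hypergraphs}, J. Combin. Theory Ser. A \textbf{138} (2016).
\bibitem{RRS06} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, \emph{A Dirac-type theorem for 3-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006).
\bibitem{RRS09} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, \emph{Perfect matchings in large uniform hypergraphs with large minimum collective degree}, J. Combin. Theory Ser. A \textbf{116} (2009).
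\end{thebibliography}

\end{document}
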